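# An optimal weight and the best constant in the critical fractional Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $p>d\ge1$ we replace the weight in the logarithmic fractional Hardy inequality of Kijaczko and Sahu by a pointwise larger weight that cannot be increased on any set of positive measure. It has the best constant at the boundary, and at the origin it contains an infinite series of logarithmic corrections, each with the best constant. We also determine the best constant in the Nguyen–Squassina inequality for $s=d/p\ge1/2$ in every dimension. For $s\le1/4$ we show that the same formula is false and that extremals exist.

## 1. Known and new results

Let $p>d\ge1$, $s=d/p$, $\gamma=(p-1)/p$, $\omega=|\mathbb S^{d-1}|$ and $c_d=2^{1-d}\omega$. Put
$$[u]^p=\iint_{\mathbb R^d\times\mathbb R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{2d}}\,dx\,dy,\qquad X=\{u\in L^p:\ u=0\text{ off }B_R,\ [u]<\infty\}.$$
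By dilation and mollification, $C_c^\infty(B_R)$ is dense in $X$. We write $t=\log(R/|x|)$, so $t=\infty$ is the origin and $t=0$ is the boundary. Call $V\ge0$ *admissible* if
$$[u]^p\ge c_d\int_{B_R}V(t)\,\frac{|u(x)|^p}{|x|^d}\,dx\qquad\text{for all }u\in X.\tag{1}$$
Define
$$K(r)=\frac{\cosh r}{\sinh^{d+1}r},\qquad G(t)=\int_t^\infty K=\frac1{d\sinh^dt},$$
$$M=\int_0^\infty r^pK(r)\,dr,\qquad H=\frac1d+\int_0^1\frac{(1-q^{(d-1)/p})^p}{(1-q)^{1+d}}\,dq.$$

### Previous results

Nguyen and Squassina [NS] proved that
$$\Lambda(a)=\inf_{0\ne u\in X}\ [u]^p\Big/\int_{B_R}\frac{|u|^p\,dx}{|x|^d\log^p(aR/|x|)}$$
is positive for $a=2$. The strongest result I know is the main theorem of Kijaczko and Sahu [KS]. In our notation it says that $\gamma^pW$ is admissible, where
$$W(t)=\int_0^\infty K(r)\Big(\frac r{t+r}\Big)^pdr,$$
and that the factor $\gamma^p$ is sharp. They ask whether the weight of [NS] can be improved, and they record the value of $\Lambda(2)$ as open.

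Bianchi, Brasco and Zagati [BBZ] found the sharp boundary Hardy inequality on convex sets for $sp\ge1$; its weight has no interior singularity. Series improvements of local Hardy inequalities are due to Barbatis, Filippas and Tertikas [BFT]. Critical nonlocal weights are known for quadratic and Sobolev–Bregman forms on the line [BDS] and in discrete settings [FN, HKP]. These results do not cover (1).

### New results

For $y\ge3$ let
$$L_1=y,\qquad L_{j+1}=1+\log L_j,\qquad P_j=\frac1{L_1\cdots L_j},\qquad S=\sum_{j\ge1}P_j^2.$$
Given $y_0\ge3$, $0<\varepsilon\le\frac12$ and $\mu\ge0$, set
$$f(T)=\frac{\gamma^p}{T^p}\Big(1+\frac{S(y_0+\log T)}{2\gamma}\Big),\qquad V_1(t)=\int_0^\infty K(r)f(1+t/r)\,dr,$$
$$\theta(t)=\big(1-(t/\varepsilon)^\varepsilon\big)_+,\qquad \mathcal V=(1-\theta)V_1+\theta Ht^{-d}+\mu\mathbf 1_{(1,2)}.$$

**Theorem 1.** For all $p>d\ge1$ there are $y_0,\varepsilon,\mu$ such that $\mathcal V$ is admissible and has the following properties.

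**(a)** $\mathcal V>\gamma^pW$ everywhere, and $\lim_{t\to0}\mathcal V/(\gamma^pW)>1$.

**(b)** Inequality (1) for $\mathcal V$ becomes false if $\int_{B_R} Z|u|^p$ is added to its right side, for any measurable $Z\ge0$ that is not a.e. zero.

**(c)** Equality in (1) for $\mathcal V$ holds only for $u=0$.

**(d)** $\mathcal V(t)\sim Ht^{-d}$ as $t\to0$, and
$$\mathcal V(t)=\frac{\gamma^pM}{t^p}\Big(1+\frac1{2\gamma}\sum_{j\ge1}P_j(\log t)^2+O(\log^{-3}t)\Big)\qquad(t\to\infty).\tag2$$

**(e)** Every constant in (d) is best possible. No admissible weight is at least $H't^{-d}$ near $0$ with $H'>H$. For $m\ge1$ and $c>1/(2\gamma)$, no admissible weight is, near $\infty$, at least
$$\gamma^pMt^{-p}\Big(1+\frac1{2\gamma}\sum_{j<m}P_j(\log t)^2+cP_m(\log t)^2\Big).$$

Properties (b), (c) and (e) correspond to those of the optimal Hardy weights of [DFP, DP].

**Theorem 2.** Let $A=c_d\gamma^pM$. There is $b_*=b_*(p,d)\in(0,\infty)$ with the following properties.

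**(a)** If $\log a\ge b_*$, then $\Lambda(a)=A$, and the infimum is not attained when $\log a>b_*$. If $0<\log a<b_*$, then $0<\Lambda(a)<A$ and the infimum is attained.

**(b)** If $s\ge1/2$, then $b_*<\log2$. Hence $\Lambda(2)=A$.

**(c)** Always $b_*\le\Gamma(p+1)^{1/p}/d$. If $s\le1/4$, then
$$b_*\ge \frac{5^{-s}}{es}-\frac14>\log2,$$
so $\Lambda(2)<A$. Consequently $b_*\sim1/(es)$ as $s\to0$, uniformly in $d$.

**(d)** For fixed $s\in(0,1)$,
$$\lim_{d\to\infty}b_*=b_\infty(s):=\sup_{0<t\le r}\Big[r\Big(\frac{\sinh t}{\sinh r}\Big)^s-t\Big].$$

For example, when $d=1$ and $p=2$ we obtain $\Lambda(2)=\pi^2/4\approx2.47$, while [KS, Corollary 1.1] gives a lower bound of about $0.68$. Jensen's inequality applied to $W$ would give $\pi^2/4$ only for $a\ge e^{21\zeta(3)/\pi^2}\approx12.9$. In the same case, $\mathcal V$ is asymptotically four times the weight of [KS] at the boundary.

I do not compute $y_0,\varepsilon,\mu$, or $\Lambda(a)$ below the threshold. For $1/4<s<1/2$, Theorem 2 addresses whether $\Lambda(2)=A$ only in high dimension. Numerically, $b_\infty(s)=\log2$ at $s\approx0.317$.

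## 2. Preliminaries

### Reduction to one dimension

Write $\Delta_rh(t)=h(t+r)-h(t)$ and
$$E(h)=\int_0^\infty K(r)\int_{\mathbb R}|\Delta_rh|^p\,dt\,dr.$$
We use two known facts.

- If $u(x)=h(t)$, then $[u]^p=\omega c_dE(h)$. This is due to Iula and to Parini and Ruf; see [KS, Lemma 2.1].
- Replacing $u$ by its spherical $L^p$ mean does not increase $[u]$, and it preserves the integral of $|u|^p$ against radial weights [KS, Lemma 2.3].

By Hölder's inequality, locally absolutely continuous $h$ satisfy
$$E(h)\le M\int|h'|^p.\tag3$$
Let $Y$ be the set of profiles $h$ of nonnegative radial $u\in X$, and let $Y_c=Y\cap C_c(0,\infty)$.

**Lemma 3.** A weight $V\ge0$ is admissible if and only if $E(h)\ge\int Vh^p$ for all $h\in Y_c$. The latter inequality then holds on $Y$.

*Proof.* Only sufficiency needs proof. By density, Fatou's lemma and the two facts above, it suffices to treat a bounded continuous $h\in Y$ that vanishes near $0$. Put $\chi_n=\min\{1,(2-t/n)_+\}$ and $h_n=\min\{h,\|h\|_\infty\chi_n\}$. Then $h_n\in Y_c$ and $h_n\uparrow h$. By (3), $E(h_n)\le E(h)+\|h\|_\infty^pMn^{1-p}$. ∎

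### Picone's inequality

Let $J(x)=|x|^{p-2}x$. The discrete Picone inequality ([FS, Lemma 2.6], [BF, Proposition 4.2]) states that
$$|\Delta_rh|^p\ge J(\Delta_r\varphi)\,\Delta_r(h^p/\varphi^{p-1})\tag4$$
for $h\ge0$ and $\varphi>0$. It remains true for $\varphi\ge0$ if $h$ vanishes wherever $\varphi$ does and we read $0/0$ as $0$. Put
$$\mathcal L_r\varphi(t)=J(\varphi(t)-\varphi(t-r))-J(\varphi(t+r)-\varphi(t)),\qquad D_r\varphi=\mathcal L_r\varphi/\varphi^{p-1}.$$
If $\varphi$ is positive and nondecreasing on $(0,\infty)$ and zero elsewhere, integrating (4) gives
$$\int_{\mathbb R}|\Delta_rh|^p\ge\int_0^\infty (D_r\varphi)\,h^p\qquad(h\in Y_c).\tag5$$

The next lemma compares $\mathcal L_r$ with the local $p$-Laplacian. For $\Phi(T)=T^\gamma$ it is the estimate behind [FKP].

**Lemma 4.** Let $\Phi\in C^2[T-r,T+r]$ with $\Phi'>0$. Suppose that $\ell=-\Phi''/\Phi'$ is nonnegative, nonincreasing and convex. Then
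$$\mathcal L_r\Phi(T)\ge(p-1)r^p\,\Phi'(T)^{p-1}\ell(T).$$

*Proof.* The function $g=\Phi'$ is nonincreasing and log-convex. Let a bar denote the mean over $[z-r/2,z+r/2]$. Since $\bar g'=-\overline{g\ell}$,
$$\mathcal L_r\Phi(T)=(p-1)r^{p-1}\int_{T-r/2}^{T+r/2}\bar g^{\,p-2}\,\overline{g\ell}\,dz.$$
Chebyshev's integral inequality gives $\overline{g\ell}\ge\bar g\bar\ell$. Convexity gives $\bar g\ge g$ and $\bar\ell\ge\ell$. So the integrand is at least $g^{p-1}\ell$. This is a product of nonnegative nonincreasing convex functions, hence convex. Its mean is therefore at least its value at $T$. ∎

### Elementary facts

The function $\kappa(r)=r^{d+1}K(r)$ is bounded and satisfies $|\kappa(r)-1|\le Cr^{1/2}$.

With $n=p-1$, the derivative of $\log(\gamma^{p-1}+\gamma^p)$ in $n$ is $\frac2{2n+1}-\log(1+\frac1n)<0$. Hence
$$\gamma^{p-1}+\gamma^p<1\quad(p>1),\qquad \gamma^{p-1}+\gamma^p\le\tfrac34\quad(p\ge2).\tag6$$

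Let $\eta=\sum_jP_j$, and let a dot denote $d/dy$. From $\log(1+x)\ge2x/(2+x)$ we get $L_j\ge1+2/j$ by induction. So $P_j\le6P_1/((j+1)(j+2))$. Moreover,
$$\dot L_{j+1}=P_j,\qquad \dot P_j=-P_j(P_1+\dots+P_j).$$
Thus $|P_j^{(k)}|\le C_kP_j\eta^k$, and the series can be differentiated termwise. We obtain
$$\frac1y\le\eta\le\frac3y,\quad \frac{\eta^2}9\le S\le\eta^2,\quad -2\dot\eta=\eta^2+S,\quad \eta^{(k)}=O(y^{-k-1}),\quad\dot S=O(y^{-3}).\tag7$$

## 3. Proof of Theorem 1(e)

**The boundary.** The half-line case of [BBZ, Main Theorem], with $sp=d$, states that
$$\inf_{0\ne h\in C_c^\infty(0,\infty)}\frac{\int_0^\infty r^{-1-d}\|\Delta_rh\|_p^p\,dr}{\int_0^\infty|h|^pt^{-d}\,dt}=H.$$
For $h_\delta=h(\cdot/\delta)$, the ratio $E(h_\delta)/\int|h_\delta|^pt^{-d}$ is the same quotient with a factor $\kappa(\delta r)$ inserted in the numerator. Letting $\delta\to0$ proves the claim.

**The origin.** Fix an integer $\nu\ge\max\{p,3\}$ and a nonzero $0\le g\in C_c^\infty(\mathbb R)$. Put $\phi=g^{\nu p/2}$. For large $n$ let
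$$v(y)=P_m^{-1/p}\,g(L_{m+1}-n)^\nu,\qquad h(t)=t^\gamma v(\log t).$$
The support of $v$ moves to infinity as $n\to\infty$. We have $\int h^pt^{-p}dt=\int v^pdy$, and (3) gives $E(h)\le M\int|\gamma v+\dot v|^pdy$.

Apply
$$|1+x|^p\le1+px+\tfrac{p(p-1)}2x^2+C(|x|^3+|x|^\nu)\qquad(x\in\mathbb R)$$
with $x=\dot v/(\gamma v)$. Where $v>0$ we have $|\dot v/v|\le C/(yg)$. After multiplication by $v^p$, the error is therefore at most $Cy^{-3}/P_m$, which is integrable at infinity. The linear term integrates to zero. Hence
$$E(h)/M\le\gamma^p\int v^p+2\gamma^{p-1}\int\Big|\frac d{dy}v^{p/2}\Big|^2+o(1).$$

The function $w=P_m^{-1/2}$ solves $-\ddot w=\frac14\big(\sum_{j\le m}P_j^2\big)w$, and $v^{p/2}=w\,\phi(L_{m+1}-n)$. Integration by parts and a change of variable give
$$\int\Big|\frac d{dy}v^{p/2}\Big|^2=\frac14\int\sum_{j\le m}P_j^2v^p+\int\phi'^2,\qquad\int P_m^2v^p=\int\phi^2.$$
An admissible weight as in (e) would thus force
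$$\gamma^p\Big(c-\frac1{2\gamma}\Big)\int\phi^2\le2\gamma^{p-1}\int\phi'^2.$$
This fails after dilating $g$. ∎

## 4. Construction of the weight

### Step 1: the logarithmic series

We use the ansatz of [BFT]. Put
$$z=\eta+N\eta^2,\qquad\sigma=\gamma+z/p,\qquad k=1-\sigma-\dot\sigma/\sigma.$$
Then
$$(p-1)\sigma^{p-1}k=\gamma^p\Big(1+\frac z{p-1}\Big)^{p-1}(1-z)-\gamma^{p-1}\Big(1+\frac z{p-1}\Big)^{p-2}\dot z.$$
Suppose $N\ge1$ and $N\eta\le1/9$, so that $z\le2\eta$ and $|\dot z|\le3\eta^2$. By Taylor's formula the right side is at least
$$\gamma^p\Big(1+\frac{-2\dot z-z^2}{2\gamma}-C_p\eta^3\Big),$$
with $C_p$ independent of $N$. By (7),
$$-2\dot z-z^2=S+2N\eta S-N^2\eta^4\ge S+N\eta^3/9.$$
Fix $N\ge\max\{1,18C_p\}$. For all large $y$ we then have
$$(p-1)\sigma^{p-1}k\ge\gamma^p\big(1+S/(2\gamma)\big).\tag8$$

Define $\Phi$ on $[1,\infty)$ by $\Phi(1)=1$ and $T\Phi'/\Phi=\sigma(y_0+\log T)$. Then $\ell=-\Phi''/\Phi'$ satisfies
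$$\ell=k/T,\qquad\ell'=(\dot k-k)/T^2,\qquad\ell''=(\ddot k-3\dot k+2k)/T^3.$$
As $y\to\infty$ we have $k\to1/p$ and $\dot k,\ddot k\to0$. So for large $y_0$, the function $\Phi$ is concave and satisfies the hypotheses of Lemma 4.

We use a different function for each jump length $r$:
$$\varphi_r(t)=\Phi(1+t/r)\mathbf 1_{t>0}.$$
Let $T=1+t/r$. If $t>r$, then Lemma 4 with step $1$ and (8) give $D_r\varphi_r(t)\ge f(T)$. If $0<t\le r$, concavity gives $D_r\varphi_r(t)\ge1-\sigma^{p-1}$.

Put $c_0=\frac12(1-\gamma^{p-1}-\gamma^p)$, which is positive by (6). Fix $y_0$ so large that also $1-\sigma^{p-1}\ge f(T)+c_0$ for all $T\ge1$. Then
$$D_r\varphi_r(t)\ge f(1+t/r)+c_0\mathbf 1_{r\ge t}\qquad(r,t>0).\tag9$$
By (5) and Lemma 3, $V_1+c_0G$ is admissible. Clearly $V_1>\gamma^pW$.

### Step 2: asymptotics of $V_1$

By dominated convergence,
$$t^dV_1(t)=\int_0^\infty\kappa(tx)x^{-1-d}f(1+1/x)\,dx$$
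has a limit $H_1$ as $t\to0$. Likewise $t^d\gamma^pW$ has a positive limit, which is at most $H_1$. Section 3, applied to $V_1+c_0G$, gives
$$H_1+c_0/d\le H.\tag{10}$$

For large $t$, write
$$t^pV_1(t)=\gamma^p\int_0^\infty\frac{r^pK(r)}{(1+r/t)^p}\Big(1+\frac{S(y_0+\log(1+t/r))}{2\gamma}\Big)dr.$$
The set $|\log r|>\frac12\log t$ has $r^pK\,dr$-measure $O(t^{-c})$ for some $c>0$. Off this set, $r/t\le t^{-1/2}$, and the argument of $S$ is at least $\frac12\log t$ and equals $\log t+O(1+|\log r|)$. Since $\dot S=O(y^{-3})$, the function $V_1$ satisfies (2). This proves (d).

### Step 3: the boundary profile

Let $\alpha=(d-1)/p$ and $\psi(t)=t^\alpha\mathbf 1_{t>0}$. Then $D_r\psi(t)=F(r/t)$, where
$$F(x)=(1-\psi(1-x))^{p-1}-((1+x)^\alpha-1)^{p-1}.$$
We have $F=O(x^p)$ at $0$ and $F=O(x^{d-1})$ at infinity.

We claim that $\int_0^\infty x^{-1-d}F\,dx=H$. Integrate over $x>\delta$, substituting $q=1-x$ in the first term and $q=1/(1+x)$ in the second. Since $d-1-\alpha(p-1)=\alpha$, the result is
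$$\frac1d+\int_0^{1-\delta}\frac{(1-q^\alpha)^p}{(1-q)^{1+d}}\,dq+O(\delta^{p-d}),$$
which tends to $H$. Using $|\kappa(r)-1|\le Cr^{1/2}$, we conclude that
$$\int_0^\infty K(r)F(r/t)\,dr\ge t^{-d}(H-Ct^{1/2}).\tag{11}$$

### Step 4: gluing

In this step, constants do not depend on $\varepsilon$. Let $h\in Y_c$. For the pair $(t,t+r)$ with $t>0$, take $1-\theta(t)$ times (4) for $\varphi_r$, plus $\theta(t)$ times (4) for $\psi$. For $t\le0$ use $|\Delta_rh|^p=h(t+r)^p$. Integrating in $t$ gives
$$\int|\Delta_rh|^p\ge\int_0^\infty\big[(1-\theta)D_r\varphi_r+\theta D_r\psi+e_r\big]h^p,\tag{12}$$
where
$$e_r(t)=\mathbf 1_{r<t}\big(\theta(t-r)-\theta(t)\big)\Big[\Big(1-\frac{\psi(t-r)}{\psi(t)}\Big)^{p-1}-\Big(1-\frac{\varphi_r(t-r)}{\varphi_r(t)}\Big)^{p-1}\Big].$$
Both profiles are positive, nondecreasing and concave on $(0,\infty)$. So both terms in the last bracket lie in $[0,(r/t)^{p-1}]$. We claim that
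$$\int_0^tK(r)|e_r(t)|\,dr\le C\varepsilon(1-\theta(t))G(t).\tag{13}$$

For $t\le1$, use $1-\theta(t-r)\ge(1-\theta(t))(1-r/t)^\varepsilon$. It gives
$$\theta(t-r)-\theta(t)\le\varepsilon(1-\theta(t))\log\frac t{t-r}.$$
Now (13) follows from $\int_0^1x^{p-d-2}\log\frac1{1-x}\,dx<\infty$ and $t^{-d}\le CG(t)$.

For $t>1$ we have $\theta(t)=0$. Only $r\in(t-\varepsilon,t)$ contributes, and there $K(r)\le CG(t)$. This proves (13).

Where $\theta>0$ we have $t^{1/2}\le\varepsilon^{1/2}(1-\theta)$. Integrate (12) against $K(r)\,dr$ and use (9), (11) and (13). With $V=(1-\theta)V_1+\theta Ht^{-d}$, we get
$$E(h)\ge\int\big[V+(c_0-C\varepsilon^{1/2})(1-\theta)G\big]h^p.$$
Fix $\varepsilon$ so small that $C\varepsilon^{1/2}\le c_0$ and, by (10), $Ht^{-d}>V_1$ on $(0,\varepsilon]$. Then $V$ is admissible and $V\ge V_1$. Finally set
$$\mu=\inf\Big\{E(h)-\int Vh^p:\ h\in Y_c,\ \int_1^2h^p=1\Big\}\in[0,\infty).$$
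By Lemma 3, $\mathcal V=V+\mu\mathbf 1_{(1,2)}$ is admissible. Part (a) follows from $\mathcal V\ge V_1>\gamma^pW$ and (10).

## 5. Proof of Theorem 1(b) and (c)

Let $Q(h)=E(h)-\int\mathcal Vh^p$. This is nonnegative on $Y$.

### Local compactness

Let $1<t<t+r<2$. Put $q=\varphi_r(t)/\varphi_r(t+r)\in[1-r,1]$, $x=h(t+r)$ and $x'=h(t)$. The nonnegative quantity discarded for this pair in Step 4 is
$$|x-x'|^p-(1-q)^{p-1}x^p+(q^{-1}-1)^{p-1}x'^p.$$
Since $q^{-1}-1\ge1-q$, it is at least
$$|x-x'|^p-p(rx)^{p-1}|x-x'|\ge\tfrac12|x-x'|^p-C(rx)^p.$$
Keeping these terms gives
$$[h]^p_{W^{s,p}(1,2)}\le C\Big(Q(h)+\int_1^2h^p\Big)\qquad(h\in Y_c).\tag{14}$$

### Proof of (b)

Suppose that some $Z$ can be added. Testing with radial functions gives $c>0$ and a compact set $\Sigma\subset(0,\infty)$ of positive measure such that $Q(h)\ge c\int_\Sigma h^p$ on $Y_c$.

By the definition of $\mu$, there are $h_n\in Y_c$ with $\int_1^2h_n^p=1$ and $Q(h_n)\to0$. By (14) and the compact embedding $W^{s,p}(1,2)\subset L^p(1,2)$, a subsequence converges to some $h\ne0$ in $L^p(1,2)$ and a.e. on $(1,2)$. We may also assume that $h_n\to0$ a.e. on $\Sigma$.

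Take $0\le\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $\Sigma\cup[1,2]$. For $\delta>0$ put $g_n=(h_n^p+\delta^p\chi^p)^{1/p}$. The triangle inequality in $\ell^p$ (the "hidden convexity" of [BF]) gives
$$|h_n(t)-h_n(t')|^p+\delta^p|\chi(t)-\chi(t')|^p-|g_n(t)-g_n(t')|^p\ge0.$$
The integral of this expression against $\frac12K(|t-t'|)\,dt\,dt'$ equals
$$Q(h_n)+\delta^pQ(\chi)-Q(g_n)\le Q(h_n)+\delta^pQ(\chi).$$
Restrict the integral to $(1,2)\times\Sigma$, where $K$ is bounded below. Fatou's lemma gives
$$\int_1^2\Big[h^p-\big((h^p+\delta^p)^{1/p}-\delta\big)^p\Big]dt\le C\delta^p.$$
Divide by $\delta$ and let $\delta\to0$. By Fatou's lemma again, $p\int_1^2h^{p-1}\le0$. This is a contradiction. ∎

### Proof of (c)

Suppose that a nonzero $u$ gives equality. Its spherical mean has a profile $0\ne h\in Y$ with $Q(h)=0$. Choose $t_1\ge1$ and $0\le\chi\in C_c^\infty(0,t_1)$ such that $h_0=\min\{h,\chi\}\ne0$. For $\beta\in[\gamma/2,\gamma)$ and $N>0$, put
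$$\psi=Nh_0+(t_+^\beta-t_1^\beta)_+.$$
By (3), $\psi\in Y$. We claim that for some $N$ independent of $\beta$,
$$w(t):=\int_0^\infty K(r)\mathcal L_r\psi(t)\,dr<\mathcal V(t)\psi(t)^{p-1}\qquad(t>t_1).\tag{15}$$

For $t>t_1$ and all $r>0$, Taylor's formula and $(p-1)\beta^{p-1}(1-\beta)\le\gamma^p$ give
$$\mathcal L_r\psi(t)\le\mathcal L_r(t_+^\beta)\le t^{\beta(p-1)}\big[(\gamma r/t)^p+C(r/t)^{p+1}\big],\tag{16}$$
uniformly in $\beta$ and $N$. So for large $t$,
$$w\le\gamma^pMt^{-p}\big(1+O(t^{-\gamma/2})\big)\psi^{p-1}.$$
By (2), inequality (15) holds for $t\ge t_2$, with $t_2$ independent of $\beta$ and $N$.

Now let $t_1<t<t_2$. Choose $c>0$ and a set $\Sigma$ of positive measure on which $h_0\ge c$. If $Nc>t_2$, then $\mathcal L_r\psi(t)\le-(Nc-t_2)^{p-1}$ for $r\in t-\Sigma$. Together with (16) for the remaining $r$, this gives $w(t)<0$ for large $N$. This proves (15).

Let $g=\min\{Nh,\psi\}$. Convexity of $|\cdot|^p$ gives
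$$Q(g)+Q(\max\{Nh,\psi\})\le Q(Nh)+Q(\psi),$$
so $Q(g)\le Q(\psi)$. The function $\xi=\psi-g^p/\psi^{p-1}$ satisfies $0\le\xi\le\psi$ and vanishes for $t\le t_1$. By (4),
$$|\Delta_r\psi|^p-|\Delta_rg|^p\le J(\Delta_r\psi)\Delta_r\xi.$$
For fixed $r$, the integral of the right side over $t<n$ is $\int_0^n\xi\,\mathcal L_r\psi+O(n^{p\beta-p+1})$. The error tends to zero because $\beta<\gamma$.

Let $n\to\infty$ and integrate against $K$. The integrals may be interchanged because (16) supplies an integrable upper bound. We obtain
$$\int\mathcal V\psi^{p-1}\xi\le E(\psi)-E(g)\le\int w\,\xi.$$
By (15), $\xi=0$ a.e. So $Nh\ge t^\beta-t_1^\beta$ a.e. Letting $\beta\uparrow\gamma$ gives $\int\mathcal Vh^p=\infty$, a contradiction. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Write $b=\log a$ and $T=t+b$. Theorem 1(e) implies $\Lambda(a)\le A$. Equality holds exactly when $\gamma^pMT^{-p}$ is admissible, and we then call $b$ *good*. For $0<b<b'$,
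$$\Lambda(e^b)\le\Lambda(e^{b'})\le(b'/b)^p\Lambda(e^b).\tag{17}$$
So $\Lambda$ is continuous and nondecreasing. Let $b_*$ be the infimum of the good values.

### A sufficient condition

Let $\mathbb E_t$ denote the mean for the probability measure $K(r)\,dr/G(t)$ on $(t,\infty)$. Put
$$\rho_q(t)=(\mathbb E_tr^q)^{1/q},\qquad\Psi(x)=((1+x)^\gamma-1)^{p-1}+(\gamma x)^p.$$

**Lemma 5.** If $\Psi(\rho_p(t)/T)\le1$ for all $t>0$, then $b$ is good.

*Proof.* Take $\varphi=(t+b)^\gamma\mathbf 1_{t>0}$. Lemma 4 for $r<t$, and the definition of $D_r$ for $r\ge t$, give
$$D_r\varphi(t)\ge(\gamma r/T)^p+\mathbf 1_{r\ge t}\big(1-\Psi(r/T)\big).$$
By (5), it suffices to show that $\mathbb E_t\Psi(r/T)\le\Psi(\rho_p/T)$.

The concave function $(1+x)^\gamma-1$ lies below its tangent at $x=\rho_p/T$, and this tangent has nonnegative coefficients. By Minkowski's inequality, the $L^p$ norm of $(1+r/T)^\gamma-1$ is therefore at most $(1+\rho_p/T)^\gamma-1$. Hölder's inequality finishes the proof. ∎

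Since $G(t+z)/G(t)\le e^{-dz}$, the variable $r-t$ is stochastically dominated by an exponential variable of rate $d$. Hence $\rho_p(t)\le t+\Gamma(p+1)^{1/p}/d$. Also $\Psi(1)<1$ by (6). This proves the upper bound in (c).

### Proof of (b)

We show that $b=0.693<\log2$ is good when $p\le2d$.

**Case $d\ge2$.** Let $\Theta=1.45$ and $U(t)=T-t^4/(\Theta T^3)$. The function $U$ is concave and positive on $[0,\infty)$, hence nondecreasing. Direct evaluation gives
$$U(0)=0.693,\qquad U(1.1)>1.617,\qquad U(1.8)>2.02.$$
For $0<c<2$,
$$\max_{t\ge0}(2\tanh t-ct)=2z-c\operatorname{artanh}z,\qquad z=\sqrt{1-c/2}.$$
This equals $0.673\ldots$ for $c=0.85$ and $0.996\ldots$ for $c=0.56$. Thus
$$2\tanh t\le\min\{0.68+0.85t,\ 1+0.56t,\ 2\}.$$
By concavity and monotonicity, $U$ dominates these three functions on $[0,1.1]$, $[1.1,1.8]$ and $[1.8,\infty)$ respectively. So $U\ge2\tanh t$, and therefore
$$-\frac d{dt}\big(\Theta GT^{2d}\big)=\Theta KT^{2d-1}(T-2\tanh t)\ge KT^{2d-4}t^4\ge Kt^{2d}.$$
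Integrating from $t$ to $\infty$ gives $\rho_p\le\rho_{2d}\le\Theta^{1/(2d)}T$. Since $\Psi$ is increasing and $\Psi(x)\le x^p\Psi(1)$ for $x\ge1$, it remains to show that $\Theta\Psi(1)\le1$.

The function $(2^\gamma-1)/\gamma=\int_0^{\log2}e^{\gamma z}dz$ is log-convex in $\gamma$. It is less than $5/6$ at $\gamma=\frac12$ and equals $1$ at $\gamma=1$. As $p>2$, its $(p-1)$-th power is at most $(5/6)^{2\gamma}\le5/6$. By (6) and $\gamma^{p-1}\ge1/e$,
$$\Psi(1)\le\gamma^{p-1}\Big(\frac56+\gamma\Big)\le\frac34-\frac1{6e}<0.689<\frac1\Theta.$$

**Case $d=1$.** We first show that $\rho_2\le1.35\,T$. For $t\ge1$, exponential domination gives $\rho_2^2\le t^2+2t+2\le(1.35\,T)^2$.

For $t\le1$, use $\int_0^\infty r/\sinh r\,dr=\pi^2/4$, the bound $\int_0^t r/\sinh r\,dr\ge t^2/\sinh t$, and $\sinh t\le t+t^2/5$. They give
$$\rho_2^2=t^2+2\sinh t\int_t^\infty\frac{r\,dr}{\sinh r}\le\frac{\pi^2}2\sinh t-t^2\le5t\le1.35^2\cdot4bt\le(1.35\,T)^2.$$

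It remains to show that $\Psi(1.35)\le1$ for $0<\gamma\le\frac12$. Convexity in $\gamma$ gives $2.35^\gamma-1\le1.066\gamma$. With $c=1.72>1.35^2/1.066$, we get
$$\Psi(1.35)\le(1.066\gamma)^{p-1}(1+c\gamma)=e^{(p-1)j(\gamma)},$$
where
$$j(\gamma)=\log(1.066\gamma)+\frac{1-\gamma}\gamma\log(1+c\gamma).$$
Using $\log(1+x)\le x/\sqrt{1+x}$,
$$\gamma j'(\gamma)=\frac{1+c}{1+c\gamma}-\frac{\log(1+c\gamma)}\gamma\ge\frac{1+c-c\sqrt{1+c\gamma}}{1+c\gamma}>0.$$
Hence $j(\gamma)\le j(\frac12)=\log(0.533\cdot1.86)<0$. Lemma 5 now proves (b) in both cases. ∎

### A necessary condition, and the proof of (c)

For $\tau>0$ let $h=(\tau-|t-\tau|)_+$ and $\tau_1=\tau(2/(p+1))^{1/p}$. Then
$$\|\Delta_rh\|_p^p\le\min\{2\tau r^p,\,2\|h\|_p^p\}=2\|h\|_p^p\min\{r/\tau_1,1\}^p.$$
Jensen's inequality gives $\int h^pT^{-p}\ge\|h\|_p^p(\tau+b)^{-p}$. So every good $b$ satisfies
$$\gamma^pM\le p(p+1)(1+b/\tau)^p\int_0^{\tau_1}r^{p-1}G(r)\,dr.\tag{18}$$

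We have $G(r)\le1/(dr^d)$. Also, by $\sinh r\le e^r/2$ and Stirling's bound,
$$dM\ge2^d\Gamma(p+1)d^{-p}\ge2^d\sqrt{2\pi p}\,(es)^{-p}.$$
Inserting both estimates in (18) yields
$$\big(es(\tau+b)\big)^p\ge(2\tau)^dc_{p,s},\qquad c_{p,s}=\frac{1-s}2\gamma^p\sqrt{2\pi p}\Big(\frac2{p+1}\Big)^s.$$
Taking $\tau=b$ shows that $b_*>0$.

If $s\le1/4$, then $p\ge4$ and
$$c_{p,s}\ge\tfrac38\big(\tfrac34\big)^4\sqrt{8\pi}\big(\tfrac25\big)^{1/4}>\tfrac25.$$
Taking $\tau=1/4$ gives $b_*\ge5^{-s}/(es)-\frac14$. This bound decreases in $s$ and exceeds $0.73$ at $s=1/4$. The asymptotic formula follows from the two bounds and Stirling's formula. ∎

### Proof of (a)

By (17), $\Lambda$ is positive and the good values form the interval $[b_*,\infty)$. Let $I_b(u)=\int_{B_R}|u|^p|x|^{-d}(t+b)^{-p}dx$. If $b>b_*$ and $u\ne0$, then $[u]^p\ge AI_{b_*}(u)>AI_b(u)$. So there is no minimizer.

Let $b<b_*$ and $\Lambda=\Lambda(e^b)<A$. We use a standard compactness argument, in the spirit of [BM]. Take a minimizing sequence with $I_b(u_n)=1$. It is bounded in $W^{s,p}$, so a subsequence converges in $L^p$ and a.e. to some $u\in X$. Put $v_n=u_n-u$. The Brezis–Lieb lemma [BL] gives
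$$[u_n]^p=[u]^p+[v_n]^p+o(1),\qquad1=I_b(u)+I_b(v_n)+o(1).$$
The weights in $I_b$ and $I_{b_*}$ are bounded away from the origin, and their ratio tends to $1$ at the origin. Hence
$$I_b(v_n)=I_{b_*}(v_n)+o(1)\le[v_n]^p/A+o(1).$$
It follows that
$$\Lambda\ge[u]^p+A(1-I_b(u))\ge\Lambda I_b(u)+A(1-I_b(u)).$$
Since $A>\Lambda$ and $I_b(u)\le1$, we get $I_b(u)=1$ and $[u]^p=\Lambda$. ∎

### Proof of (d)

Let $g(r)=r/\sinh^sr$. It increases up to the positive root $r_0<1/s$ of $\tanh r=sr$ and decreases afterwards. Thus
$$b_\infty=\max_{0\le\tau\le r_0}\big(g(r_0)\sinh^s\tau-\tau\big).$$
Note that $I=\int_0^\infty g\,dr/r$ is finite and that $r^{p-1}G=g^p/(d\cdot r)$. So $M=s^{-1}\int_0^\infty g^p\,dr/r$, and $M^{1/p}\to g(r_0)$.

For $\tau\le r_0$, the integral in (18) is at most $Ig(\tau)^{p-1}/d$. Taking $p$-th roots gives $\liminf b_*\ge g(r_0)\sinh^s\tau-\tau$. Hence $\liminf b_*\ge b_\infty$.

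Conversely, Lemma 5 gives $b_*\le\sup_t(\rho_p(t)-t)$. With $g^*=g(\max\{t,r_0\})$,
$$\rho_p(t)^p=t^p+p\sinh^dt\int_t^\infty g^p\,\frac{dr}r\le(g^*\sinh^st)^p\,(1+pI/g^*).$$
So $\rho_p(t)\le t+b_\infty+o(1)$, uniformly for $t\le2/s$. For $t\ge2/s$, the bound $r\le te^{(r-t)/t}$ and exponential domination give
$$\rho_p(t)\le t\Big(1-\frac1{st}\Big)^{-1/p}\le t+\frac2d.$$
Thus $\limsup b_*\le b_\infty$. ∎
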